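\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Inf}{\mathrm{Inf}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Nishimori point of the planar Potts gauge glass\\ at large $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duality predicts that the $q$-state Potts gauge glass on $\Z^2$ loses its order on the Nishimori line when the fraction of wrong bonds reaches $1/2-(1+o(1))/\log_2 q$. We prove that the critical fraction lies between $1/2-C/\log q$ and $1/2-c/\log q$, for two absolute positive constants.
\end{abstract}

\section{Introduction}

Spin glasses with a gauge symmetry have a curve in their phase diagram, the Nishimori line, on which the Gibbs measure is a Bayesian posterior \cite{Nbook}. Ferromagnetic order ends on this line at the multicritical, or Nishimori, point. In two dimensions the main analytic guide to its position is the duality conjecture of Nishimori and Nemoto \cite{NN}. For the $q$-state Potts gauge glass \cite{NS} on the square lattice, it places the critical fraction of wrong bonds at the solution of
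\begin{equation}\label{conj}
-\varepsilon\log\frac{\varepsilon}{q-1}-(1-\varepsilon)\log(1-\varepsilon)=\frac12\log q .
\end{equation}
For large $q$ this gives $\varepsilon=1/2-(1+o(1))/\log_2q$.

The same point appears in two other problems. It is the threshold for the synchronization of $\Z_q$-valued signals on a grid \cite{AMMSS}. Through the correspondence of \cite{DKLP}, it is also identified with the optimal threshold of the $\Z_q$ toric code, and in that language \eqref{conj} is the hashing bound at rate zero. Simulations and approximate calculations follow \eqref{conj} closely \cite{JP,AWK,MT}. The formula is not believed to be exact: for $q=2$ it gives $0.1100$, against the refined estimate $0.1092$ \cite{Ohzeki}. Moreover, since the toric code is degenerate, the hashing value is not a rigorous upper bound on its threshold \cite{MT}.

Much less has been proved. Contour arguments give order at small noise \cite{DKLP,AMMSS}. In the other direction, revealing which bonds are noisy reduces the problem to bond percolation and excludes order for $\varepsilon>(1-1/q)/2$. Information percolation \cite{PW} refines this, and for the code there is the cloning bound $(1-q^{-1/2})/2$ \cite{CBKG}. These upper bounds all stay within a negative power of $q$ from $1/2$, so none of them sees the logarithm in \eqref{conj}.

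Here we prove that the distance of the Nishimori point from $1/2$ has exact order $1/\log q$. The mechanism is a competition inside near-critical percolation. When the density of truthful bonds is $1/2+\eta$, a cycle on the scale of the correlation length passes through about $1/\eta$ bottlenecks. Locating them costs a bounded number of bits each, while the consistency check around the cycle supplies $\log_2q$ bits.

Several ingredients have precedents. Trusting a check that passes by accident with probability $1/q$ is the idea of verification decoding \cite{LM}. The closest work that we know is \cite{Mon}. It finds a logarithmic correction for the diluted $\pm J$ model near the percolation point, and obtains disorder by turning two-bond bottlenecks into erasures. Our erasures come from long chains of bottlenecks and live on the scale of the correlation length. We control their effect with a differential inequality in the spirit of \cite{AG}, combined with decision trees as in \cite{DRT}.

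Section \ref{sec:def} defines the model and states the theorem. Section \ref{sec:tools} collects the percolation input and three lemmas. Sections \ref{sec:order} and \ref{sec:disorder} prove the two bounds. The proofs of two of the lemmas are in the Appendix.

\section{Definitions and main result}\label{sec:def}

Distances are taken in the sup norm. We write $\Lambda_R(x)$ for the box of radius $R$ around $x$, and $\Lambda_R=\Lambda_R(0)$. Edges of $\Z^2$ are oriented rightwards and upwards, and $\nabla_e\sigma=\sigma_v-\sigma_u$ for $e=(u,v)$.

Fix $0<\varepsilon<1-1/q$. The disorder variables $\xi_e\in\Z_q$ are independent. Each equals $0$ with probability $1-\varepsilon$ and takes every other value with probability $\varepsilon/(q-1)$. On configurations $\sigma:\Z^2\to\Z_q$ that vanish outside $\Lambda_N$, consider the Gibbs measure $\langle\cdot\rangle$ with weight
\begin{equation}
\exp\Big(\beta\sum_e\one\{\nabla_e\sigma=\xi_e\}\Big),\qquad e^\beta=\frac{(q-1)(1-\varepsilon)}{\varepsilon},
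\end{equation}
where the sum runs over the edges touching $\Lambda_N$. The second equation is the Nishimori condition. The magnetization is
\begin{equation}
M_N=\E\langle\one\{\sigma_0=0\}\rangle-\frac1q .
\end{equation}

Define $p$ by $\varepsilon=(1-p)(1-1/q)$. The disorder can be generated from a bond percolation $\omega$ of density $p$, by taking $\xi_e=0$ on open edges and $\xi_e$ uniform in $\Z_q$ on closed edges. Let $\theta$ be uniform among the configurations that vanish outside $\Lambda_N$, and let an observer see the labels $Y_e=\nabla_e\theta+\xi_e$, but not $\omega$. If $\sigma$ is drawn from the posterior, then $\sigma-\theta$ follows the Gibbs measure above. This gives the Nishimori identity
\begin{equation}\label{nish}
M_N=\E\sum_{a\in\Z_q}\Pp(\theta_0=a\mid Y)^2-\frac1q .
\end{equation}
By Jensen's inequality, the right side cannot decrease when more information is revealed. Hence $M_N$ is non-increasing in $N$ and in $\varepsilon$, and we may set
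\[
M=\lim_{N\to\infty}M_N,\qquad \varepsilon_c(q)=\sup\{\varepsilon:M>0\}.
\]

\begin{theorem}\label{main}
There are constants $c,C>0$ and $q_0$ such that, for all $q\ge q_0$,
\begin{equation}
\frac12-\frac{C}{\log q}\;\le\;\varepsilon_c(q)\;\le\;\frac12-\frac{c}{\log q}.
\end{equation}
For $\varepsilon\ge 1/2-c/\log q$ the magnetization $M_N$ decays exponentially in $N$.
\end{theorem}

\begin{remark}
The theorem establishes the order of the correction predicted by \eqref{conj}. It does not determine its coefficient. The proof uses neither conformal invariance nor the value of any critical exponent.
\end{remark}

From now on $p=1/2+\eta$. Since $1/2-\varepsilon=\eta+O(1/q)$, it is enough to prove order at $\eta=C_0/\log q$ and exponential decay at $\eta=c_0/\log q$, for suitable constants and all large $q$.

\section{Methods and preliminary results}\label{sec:tools}

\subsection{Near-critical percolation}

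A dual path is closed if it crosses only closed edges. Let $L=L(p)$ be Kesten's characteristic length. Let $\pi(r,R)$ be the probability, at $p=1/2$, that $\Lambda_R\setminus\Lambda_r$ is crossed by four arms that are alternately open and closed dual. By convention this event is sure when $R\le2r$. Put
\[
V(R)=R^2\pi(1,R).
\]
We use the following results of Kesten \cite{Kesten}; see also \cite[Sections 4--8]{Nolin} and \cite{DMT}. Except in the second half of (F3), all scales are at most a fixed multiple of $L$. The constants, including $a\in(0,1)$, do not depend on $p$.

\begin{itemize}
\item[(F1)] The annulus $\Lambda_{2R}\setminus\Lambda_R$ contains an open circuit with probability at least $c$, and likewise a closed dual circuit. The same holds for any fixed ratio of the radii. An open path crosses $\Lambda_R\setminus\Lambda_r$ with probability at most $C(r/R)^a$.

\item[(F2)] The four-arm probability at density $p$ is comparable to $\pi(r,R)$. For $r\le s\le R$,
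\[
\pi(r,s)\pi(s,R)\asymp\pi(r,R),\qquad c(R/r)^a\le V(R)/V(r)\le C(R/r)^2 .
\]

\item[(F3)] One has $\eta V(L)\asymp1$. For $R\ge L$, an open circuit in $\Lambda_{2R}\setminus\Lambda_R$ has probability at least $1-Ce^{-cR/L}$.

\item[(F4)] For every $\kappa>0$ there is $\alpha>0$ with the following property. Outside an event of probability at most $\kappa$, which depends only on the edges of $\Lambda_{2R}$, any family of disjoint open or closed dual crossings of $\Lambda_{2R}\setminus\Lambda_R$ can be replaced by one with the same types and outer endpoints that is $\alpha$-well separated on $\partial\Lambda_R$. This means that the inner endpoints are $\alpha R$ apart and carry Kesten's fences.

Well separated arms can be prolonged and joined along prescribed disjoint corridors of width proportional to $R$, at the cost of a factor $c(\alpha)$. Four arms from a fixed edge to distance $R$, well separated and landing on prescribed sides, have probability at least $c\,\pi(1,R)$.
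\end{itemize}

We also need the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}. Let $f$ be a $\{0,1\}$-valued function of finitely many independent variables. Let $\Inf_i$ be the probability that resampling the $i$-th variable changes $f$. If a randomized algorithm determines $f$ by querying variables one at a time, and queries the $i$-th with probability $\delta_i$, then
\begin{equation}\label{osss}
\mathrm{Var}(f)\le\sum_i\delta_i\,\Inf_i .
\end{equation}

\subsection{Lemmata}

The first lemma is a moment bound of a standard kind. Its proof is in the Appendix.

\begin{lemma}\label{moments}
Let $1\le s\le r$, with $r$ at most a fixed multiple of $L$. Divide a square of side $4r$ into squares of side $s$. Let $Z$ be the number of small squares whose centre has four arms from distance $2s$ to distance $r/4$. Then $(\E Z^j)^{1/j}\le C_jV(r)/V(s)$ for every integer $j\ge1$.
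\end{lemma}

The second lemma says that a long series of binary ambiguities erases a symbol.

\begin{lemma}\label{erase}
Let $k\ge4\log_2q$ and fix signs $s_1,\dots,s_k$. Given $z\in\Z_q$, let $x_1,\dots,x_k$ be uniform subject to $\sum_is_ix_i=z$. Independently for each $i$, a fair coin selects one of $a_i,b_i$ to equal $x_i$, and the other is uniform. Then the law of $y=(a_i,b_i)_{i\le k}$ given $z$ has the form
\[
(1-1/q)\,W+(1/q)\,W_z,
\]
where $W$ and $W_z$ are probability measures and $W$ does not depend on $z$.
\end{lemma}

\begin{proof}
Let $\mu_y$ be the law of $\sum_is_ic_i$, where the $c_i$ are chosen independently and fairly from $(a_i,b_i)$. Then $\Pp(y\mid z)=q^{-2k}\,q\mu_y(z)$. Fourier inversion on $\Z_q$ gives
\[
q\mu_y(z)\ge1-\Delta(y),\qquad \Delta(y)=\sum_{\chi\ne1}\prod_{i\le k}\frac{|\chi(a_i)+\chi(b_i)|}{2}.
\]
For uniform $y$, the factors in each product are independent and have second moment $1/2$. Hence $\E\Delta\le q2^{-k/2}\le1/q$. The measure $q^{-2k}(1-\Delta(y))_+$ therefore has mass at least $1-1/q$, and it lies below $\Pp(\cdot\mid z)$ for every $z$.
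\end{proof}

Such ambiguities occur in the model in the following way. Consider the plaquettes whose lower left corner belongs to $2\Z^2$; they are vertex disjoint. We call one of them a \emph{switch} if its two vertical sides are open and exactly one horizontal side is open. That side is its \emph{switch edge}.

For even $m$, partition the plane into \emph{tiles}, the translates of $[-m,m)^2$ by $2m\Z^2$. An edge belongs to the tile of its initial vertex, and $\Lambda_R(B)$ is the box centred at the centre of the tile $B$. Two switches of $B$ are \emph{in series} if there is a vertex set $U\subset\Lambda_{5m}(B)$ such that the open edges leaving $U$ are exactly their two switch edges. Taking symmetric differences shows that this defines an equivalence relation on the switches of $B$.

A box is \emph{pivotal} for an increasing event if the event holds when all its edges are opened and fails when they are all closed. The last lemma, also proved in the Appendix, shows that a pivotal box tends to contain a long series.

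\begin{lemma}\label{glue}
For each $\kappa\in(0,1)$ there is $C_\kappa$ with the following property. Assume $k\ge1$, $V(m)\ge C_\kappa k$ and $100m\le L$. Consider a random configuration in which the edges of $\Lambda_{16m}(B)$ are Bernoulli$(p)$ and independent of all the others. Let $\mathcal A$ be the event of an open crossing of a square annulus that contains $\Lambda_{20m}(B)$, and let $b(R)$ be the probability that $\Lambda_R(B)$ is pivotal for $\mathcal A$. Let $\mathcal G$ be the event that $B$ contains $k$ switches, pairwise in series, whose switch edges are all pivotal for $\mathcal A$. Then
\begin{equation}\label{eqglue}
b(8m)\le4\kappa\,b(16m)+C_\kappa\Pp(\mathcal G).
\end{equation}
\end{lemma}

\section{Proof of Theorem \ref{main}, the ordered side}\label{sec:order}

Let $\eta=C_0/\log q$, and let $\ell$ be an integer close to $K_0L$. We fix first $K_0$ and then $C_0$, both large. By (F2) and (F3),
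\begin{equation}\label{ell}
V(\ell)\le C/\eta,\qquad \ell\le(\log q)^{C},
\end{equation}
with $C$ independent of $C_0$. The labels of edges that do not touch $\Lambda_N$ are independent of $\theta$, so we may give the observer labels on the whole plane.

\paragraph{A local decoder.}
Take a square centred at the origin whose side is a power of two between $64\ell$ and $128\ell$, and subdivide it dyadically down to unit squares. The \emph{cost} of a set $S$ of edges in this square is the number of dyadic squares, of all sizes, that contain the initial vertex of an edge of $S$. Put $T=\lfloor\frac18\log_2q\rfloor$.

A nonempty set is specified by four bits for each square that it occupies. These bits list the occupied children or, for a unit square, the edges. The code is prefix free, so at most $16^T\le q^{1/2}$ nonempty sets have cost at most $T$.

The decoder maintains a partition of the vertices into components, together with estimates of the differences of $\theta$ inside each component. It starts from singletons. A \emph{candidate} is a set of cost at most $T$ that forms a simple cycle, of length at least two, in the graph obtained by contracting the components. It \emph{passes} if its labels and the estimated differences add up to zero around the cycle. While some candidate passes, the decoder takes the first one in a fixed order and merges its components according to its labels.

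Compare this with the ideal run, in which a candidate passes if and only if all its edges are open. The ideal run is a function of $\omega$, its estimates are correct, and it has at most $C\ell^2$ steps. At each of these steps, given $\omega$, a candidate containing a closed edge has a uniform check sum. Thus the probability that such a candidate ever passes is at most
\begin{equation}\label{false}
C\ell^2q^{1/2}q^{-1}=o(1).
\end{equation}
Outside this event the real and ideal runs coincide.

\paragraph{The ideal run finds the open cycles.}
Call an edge $r$-important if it has four arms to distance $r/2$. For each dyadic $r\le4\ell$, choose $O((\ell/r)^2)$ squares $Q$ of side $4r$ such that every subset of $\Lambda_{30\ell}$ of diameter at most $2r$ lies in one of them. Let $X_r(Q)$ be the number of dyadic squares of side at most $r$ that contain an $r$-important edge of $Q$. Lemma \ref{moments}, Minkowski's inequality and (F2) give
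\[
(\E X_r(Q)^j)^{1/j}\le C_jV(r)\sum_{s\text{ dyadic}}\frac1{V(s)}\le C_j'V(r).
\]
Take $j=\lceil3/a\rceil$. By Markov's inequality, the probability that some $X_r(Q)$ exceeds $T/2$ is at most
\begin{equation}\label{costly}
C\sum_r\Big(\frac{\ell}{r}\Big)^2\Big(\frac{V(r)}{T}\Big)^j
\le C\Big(\frac{V(\ell)}{T}\Big)^j\sum_r\Big(\frac{r}{\ell}\Big)^{aj-2}\le CC_0^{-j}.
\end{equation}

Suppose that no $X_r(Q)$ exceeds $T/2$, and consider the final partition of the ideal run. We claim that, for every dyadic $r\le 8\ell$, each open cycle in $\Lambda_{30\ell-2r}$ of diameter at most $r$ lies in one component. This is vacuous for $r=1/2$.

Assume the claim for $r$, and let $\gamma\subset\Lambda_{30\ell-4r}$ be an open cycle of diameter at most $2r$. An edge of $\gamma$ that joins two different components lies on no open cycle of diameter at most $r$. Since it lies on $\gamma$, it is $r$-important. If there are such edges, they form an even subgraph of the contracted graph, and so they contain a simple cycle $S$. For a square $Q\supset\gamma$, the cost of $S$ is at most $X_r(Q)+C\log\ell$, which is at most $T$ by \eqref{ell}. Then $S$ is an open candidate, although the run has stopped. This contradiction proves the claim.

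\paragraph{From blocks to long-range order.}
Run a translate of the decoder around every $z\in2\ell\Z^2$. Call $z$ \emph{good} if the events in \eqref{false} and \eqref{costly} do not occur there, and $\Lambda_{2\ell}(z)\setminus\Lambda_\ell(z)$ contains an open circuit. This is a finite range dependent family of events, with a range that is an absolute constant in block units. By (F3), \eqref{false} and \eqref{costly}, the probability $\zeta$ that $z$ is not good can be made as small as we wish.

For each $z$, the observer selects a lattice circuit in this annulus, surrounding $\Lambda_\ell(z)$, whose vertices lie in one component. It also selects a vertex $v_z$ on the circuit. If there is no such circuit, it takes $v_z=z$. Put $\tau_z=\theta_{v_z}$. Circuits of neighbouring blocks intersect, so they give an estimate of $\tau_{z'}-\tau_z$; an arbitrary estimate is used when a circuit is missing. The estimate is correct whenever $z$ and $z'$ are both good.

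Let $\hat\tau$ violate as few of these estimates as possible, subject to $\hat\tau_z=0=\tau_z$ whenever $\Lambda_{2\ell}(z)$ misses $\Lambda_N$. Consider the dual edges of the block lattice across which $\hat\tau-\tau$ changes value. For each connected component $\Gamma$ of this set, the gradient of $\hat\tau-\tau$ restricted to $\Gamma$ is the gradient of a finitely supported function $g_\Gamma$. Moreover $\hat\tau-\tau=\sum_\Gamma g_\Gamma$.

Replacing $\hat\tau$ by $\hat\tau-g_\Gamma$ is admissible. It affects only the estimates across $\Gamma$, and it turns every correct one among them from violated to satisfied. By minimality, at least half of the estimates across $\Gamma$ are wrong. If $\hat\tau_0\ne\tau_0$, some $\Gamma$ surrounds the origin. Counting connected sets and using the finite range of dependence, we get
\[
\Pp(\hat\tau_0\ne\tau_0)\le\sum_{s\ge4}C^s\zeta^{cs}\le\frac1{10}
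\]
for small $\zeta$, uniformly in $N$.

The observer thus names a vertex of $\Lambda_{2\ell}$ and guesses its spin with success probability at least $9/10$. By Jensen's inequality,
\[
\sum_{v\in\Lambda_{2\ell}}\Big(\E\sum_a\Pp(\theta_v=a\mid Y)^2-\frac1q\Big)\ge0.81-\frac1q .
\]
Revealing the spins outside $\Lambda_{N-2\ell}(v)$ and using \eqref{nish}, we see that each term is at most $M_{N-2\ell}$. Therefore $M>0$. \qed

\section{Proof of Theorem \ref{main}, the disordered side}\label{sec:disorder}

Put $k=\lceil4\log_2q\rceil$. Two absolute constants, $\kappa$ and then a large even integer $K$, are fixed below. Let $m$ be the least even integer with $V(m)\ge C_\kappa k$, and put $n=Km$. By (F2), $V(m)\asymp k$ and $n\le(\log q)^C$. By (F2) and (F3) we can choose $c_0$ so that
\begin{equation}
\eta=c_0/\log q\qquad\text{implies}\qquad 3n\le L .
\end{equation}

A \emph{chain} of a tile $B$ is an equivalence class of at least $k$ switches of $B$ in series. Let $D_B$ be the set of switch edges of all the chains of $B$. It depends only on $\omega$ in $\Lambda_{6m}(B)$.

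\paragraph{Chains act as erasures.}
Attach to each plaquette an independent coin that fails with probability $1/q$, and let each chain use the coin of its first plaquette. Consider the tiles for which $\Lambda_{6m}(B)$ lies in $\Lambda_N\setminus\{0\}$. Let $\hat\omega$ be obtained from $\omega$ by deleting, in these tiles, the switch edges of every chain whose coin does not fail. We show that
\begin{equation}\label{dom}
M_N\le\Pp(0\leftrightarrow\Lambda_N^c\text{ in }\hat\omega).
\end{equation}

Reveal $\omega$ to the observer, except for which horizontal side of each switch is open. Given this information, the hidden choices are independent and fair. They do not affect connectivity, because the vertical sides are open. They do not affect the relation of being in series either, since a set $U$ in its definition cuts no open vertical edge. The observer therefore knows the chains.

For a switch, let $x$ be the gradient of $\theta$ along its lower side. The two vertical labels are exact, so the two horizontal labels give two proposals for $x$. One of them, selected by a fair coin, is correct, and the other is uniform.

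Take a chain with gradients $x_1,\dots,x_{k'}$, where $k'\ge k$. For $i\ge2$, let $U_i$ be a set showing that its first and $i$-th switches are in series. Add independent uniform constants to $\theta$ on all the sets $U_i$, for all the chains under consideration. This preserves the law of $\theta$. It leaves unchanged $\theta_0$ and the gradients on all the open edges other than the switch edges of these chains.

The constant on $U_i$ changes $x_i$ and $x_1$ by plus or minus its value. So in each chain one signed sum $z=\sum_is_ix_i$ is preserved. Given the original $\theta$, the new vectors $(x_i)$ are uniform subject to these sums, independently over chains.

Lemma \ref{erase} now applies to every chain, with the coin selecting between $W$ and $W_z$. The labels of a chain whose coin does not fail can be generated with no knowledge of $\theta$. All the remaining labels can be generated from the gradients along the retained open edges, each retained switch edge being placed on the lower side. If these edges do not connect $0$ to $\Lambda_N^c$, then $\theta_0$ is uniform given their gradients. Together with \eqref{nish}, this proves \eqref{dom}.

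\paragraph{An interpolation.}
Mark the tiles independently with probability $\rho\in[0,1/2]$, and let $\omega^\rho$ be $\omega$ with the sets $D_B$ of the marked tiles removed. Let $\mathcal A$ be the event that $\omega^\rho$ crosses $\Lambda_R\setminus\Lambda_r$, where $n\le r\le4n/3$ and $5n/3\le R\le2n$. Put $g(\rho)=\Pp(\mathcal A)$.

The event $\mathcal A$ is decreasing in the marks. If $J_B$ is the probability that the mark of $B$ is pivotal, Russo's formula reads
\begin{equation}
-g'(\rho)=\sum_BJ_B .
\end{equation}
Let $\Inf_B$ be the probability that $\one_{\mathcal A}$ changes when the edges and the mark of $B$ are resampled. Our aim is to bound the sum of the $\Inf_B$ by $-g'$.

Write $B'\approx B$ if the centres are at distance at most $50m$. Let $\Pp^B$ be the law conditioned on the absence of marks on all $B'\approx B$; its density with respect to $\Pp$ is bounded. Under $\Pp^B$, the configuration $\omega^\rho$ is Bernoulli$(p)$ in $\Lambda_{40m}(B)$ and independent of its restriction to the other edges. Let $b_B(s)$ be the $\Pp^B$-probability that $\Lambda_s(B)$ is pivotal for $\mathcal A$ in $\omega^\rho$. For tiles of the annulus at distance at least $100m$ from its boundary, we claim that
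\begin{align}
\Inf_B&\le b_B(8m)+C\sum_{B'\approx B}J_{B'},\label{i1}\\
b_B(8m)&\le4\kappa\,b_B(16m)+CC_\kappa J_B,\label{i2}\\
b_B(16m)&\le C_1\sum_{B'\approx B}\Inf_{B'},\label{i3}
\end{align}
where $C$ and $C_1$ are absolute constants.

For \eqref{i1}, remove the marks on the tiles $B'\approx B$ one at a time, in both the original and the resampled configuration. Each removal changes $\one_{\mathcal A}$ with probability at most $CJ_{B'}$. After the removals, the two configurations differ only on $B$. They can then give different outcomes only if $\Lambda_{8m}(B)$ is pivotal.

Inequality \eqref{i2} is Lemma \ref{glue} under $\Pp^B$. Indeed, on $\mathcal G$ the mark of $B$ is pivotal, because marking $B$ deletes an open pivotal edge.

For \eqref{i3}, work under $\Pp^B$ and condition on everything outside the tiles that cover $\Lambda_{32m}(B)$. Then $f=\one_{\mathcal A}$ is an increasing function of the remaining edges. Let $f^+$ and $f^-$ be its values when $\Lambda_{16m}(B)$ is opened or closed. Let $O$ and $O^*$ be the events of an open circuit and of a closed dual circuit in $\Lambda_{32m}(B)\setminus\Lambda_{16m}(B)$.

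We have $f=f^+$ on $O$ and $f=f^-$ on $O^*$. The FKG inequality and (F1) give
\[
\E(f^+-f^-)\le\E(f\mid O)-\E(f\mid O^*)\le C\,\Pp\big(f(\omega)\ne f(\omega')\big),
\]
where $\omega'$ is an independent copy of the remaining edges. Pass from $\omega$ to $\omega'$ one tile at a time and average over the conditioning. This yields \eqref{i3}.

Fix $\kappa$ so that $4\kappa C_1\#\{B':B'\approx B\}\le1/2$. Let $I_t$ be the sum of $\Inf_B$ over the tiles of the annulus at distance at least $100mt$ from its boundary. Summing \eqref{i1}--\eqref{i3} gives $I_t\le-Cg'+I_{t-1}/2$ for $t\ge1$, while $I_0\le CK^2$. With $t=\lceil2\log_2K\rceil$ we obtain
\begin{equation}\label{It}
I_t\le C(1-g'),
\end{equation}
where $C$ does not depend on $K$.

\paragraph{Crossings are unlikely.}
Put $w=100m(t+1)$ and $h=\lfloor n/(3w)\rfloor$. For $0\le i\le h$, let $\mathcal A_i$ and $g_i$ correspond to $r=n+iw$ and $R=2n-iw$. These events increase with $i$. All the annuli contain $\Lambda_{5n/3}\setminus\Lambda_{4n/3}$, and $\omega^\rho\subset\omega$, so (F1) gives $1-g_i\ge c$.

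For $i<h$, apply \eqref{osss} to $\mathcal A_i$. The variables are the tiles counted in $I_t$, together with one further variable comprising all the other relevant tiles. The event $\mathcal A_{i+1}$ contains $\mathcal A_i$ and does not depend on this last variable. The influence of the last variable is therefore at most $2(g_{i+1}-g_i)$.

The algorithm first queries the last variable and chooses a uniform integer $u\in[4n/3,5n/3]$. It then explores the $\omega$-clusters of $\partial\Lambda_u$ inside $\Lambda_{2n}$, querying every tile within distance $10m$ of them. This determines $\mathcal A_i$, since a crossing is $\omega$-open and meets $\partial\Lambda_u$. By (F1), averaged over $u$, each tile counted in $I_t$ is queried with probability at most $CK^{-a}$. With \eqref{It}, we find
\[
c\,g_i\le CK^{-a}(1-g_i')+2(g_{i+1}-g_i).
\]
Integrate over $\rho\in[0,1/2]$ and average over $0\le i<h$. Since $g_i(\rho)\ge g_0(1/2)$, this gives
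\begin{equation}\label{small}
g_0(1/2)\le C\big(K^{-a}+h^{-1}\big).
\end{equation}
As $h\asymp K/\log K$, the right side tends to zero when $K\to\infty$, uniformly in $q$.

\paragraph{Conclusion.}
Call $z\in n\Z^2$ \emph{bad} if a coin fails in $\Lambda_{3n}(z)$, or if $\Lambda_{2n}(z)\setminus\Lambda_n(z)$ is crossed by $\omega\setminus\bigcup_BD_B$. These events have an absolutely bounded range of dependence in block units. Each has probability at most $g_0(1/2)+Cn^2/q$. By \eqref{small}, this is as small as we wish if $K$ and then $q$ are large.

An $\hat\omega$-open path from $0$ to $\Lambda_N^c$ produces a path of bad points of length at least $N/n-C$, with diagonal steps allowed, that starts within a bounded number of blocks from the origin. Counting such paths shows that the right side of \eqref{dom} is at most $Ce^{-cN/n}$. This completes the proof of Theorem \ref{main}. \qed

\section{Conclusions and perspectives}

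We have shown that the Nishimori point of the planar Potts gauge glass approaches the percolation value $1/2$ at the rate $1/\log q$ predicted by duality. Both bounds come from comparing $\log q$ with the number $V(L)\asymp1/\eta$ of bottlenecks in a correlation volume. Kesten's relation enters both sides in the same way, which is why no critical exponent survives in the result.

It remains open whether $(1/2-\varepsilon_c(q))\log q$ converges and, if it does, whether its limit is the value $\log2$ given by \eqref{conj}. The three-dimensional models that describe faulty measurements are also open. There the quasi-multiplicativity and arm separation used here would need substitutes.

\appendix
\section{Intermediate results for the proof of Theorem \ref{main}}

\subsection{Proof of Lemma \ref{moments}}

Fix centres $x_1,\dots,x_j$. Put $d_1=r$ and, for $i\ge2$, let $d_i$ be the distance from $x_i$ to $\{x_1,\dots,x_{i-1}\}$, truncated to $[s,r]$. Call a dyadic scale $u\in[2s,r/8]$ \emph{regular} if no distance between two of the centres lies in $[u/10,10u]$. All but $O(j^2)$ scales are regular.

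At a regular scale the centres form clusters, and the first centre of each cluster is characterized by $d_i>u$. The annuli $\Lambda_{2u}(x_i)\setminus\Lambda_u(x_i)$, with $u$ regular and $u<d_i$, are pairwise disjoint. For each $i$, merge consecutive ones into at most $O(j^2)$ annuli. If all the centres are counted in $Z$, each merged annulus is crossed by four arms. By independence and (F2), this has probability at most $C_j\prod_i\pi(s,d_i)$.

Now sum over $x_j$, then over $x_{j-1}$, and so on. By (F2), each sum contributes at most
\[
C_j\sum_{\substack{d\text{ dyadic}\\ s\le d\le r}}(d/s)^2\pi(s,d)\le C_j'\,V(r)/V(s).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{glue}}

Centre $B$ at the origin, and write $b=b(8m)$ and $b'=b(16m)$, so that $b\le b'$. Let
\[
\Sigma=[-2m,2m]\times[-4m,4m],
\]
and let $H_+$ and $H_-$ be the parts of $\Sigma$ above height $3m$ and below height $-3m$. For a plaquette $P$ of $B$ with lower left corner in $2\Z^2$, let $G_P$ be the event that:
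\begin{itemize}
\item[(i)] $P$ is a switch and its switch edge $e$ is pivotal for $\mathcal A$;
\item[(ii)] closed dual paths inside $\Sigma$ join one endpoint of the dual edge of $e$ to the top of $\Sigma$, and the other endpoint to the bottom;
\item[(iii)] both $H_+$ and $H_-$ have a horizontal closed dual crossing.
\end{itemize}

Suppose that $G_P$ and $G_{P'}$ both hold. The two upper paths meet a common crossing of $H_+$, and the two lower paths meet a common crossing of $H_-$. This gives an even dual subgraph in $\Sigma$ whose only open edges are the two switch edges. It is the edge boundary of a vertex set contained in $\Lambda_{5m}$, so $P$ and $P'$ are in series. Consequently, with $Z=\sum_P\one_{G_P}$, the event $\{Z\ge k\}$ implies $\mathcal G$.

We next bound $\Pp(G_P)$ from below, conditionally on the edges outside $\Lambda_{16m}$. If $\Lambda_{8m}$ is pivotal, four alternating arms land on it. Two are open paths coming from the two boundaries of the annulus. The other two are the ends of a closed dual path that, once completed inside the box, separates these boundaries.

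Apply (F4) to the last crossings of $\Lambda_{16m}\setminus\Lambda_{8m}$ made by the four arms. The exceptional event in (F4) is independent of the event that $\Lambda_{16m}$ is pivotal, which is implied by $\Lambda_{8m}$ being pivotal. Hence, with probability at least $b-\kappa b'$, such arms exist and are $\alpha$-well separated. Replacing the crossings preserves the separating property of the dual path, because $\Lambda_{16m}$ is simply connected and misses the boundaries of the annulus.

With probability at least $c\,\pi(1,m)$, the plaquette $P$ is a switch and its switch edge has four well separated arms to distance $m/2$, open to the left and right and dual upwards and downwards. Here a bounded local modification creates the switch.

Prolong the dual arms inside $\Sigma$ and the open arms horizontally, and add the crossings in (iii). Then join the four arms to the exterior ones through disjoint corridors in $\Lambda_{8m}\setminus\Lambda_{5m}$. The resulting configuration belongs to $G_P$. By (F4), and after averaging over the conditioning,
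\[
\Pp(G_P)\ge c_\kappa\pi(1,m)(b-\kappa b').
\]
Summing over $P$ and decreasing $c_\kappa$, we get
\begin{equation}\label{first}
\E Z\ge c_\kappa V(m)(b-\kappa b').
\end{equation}

On $G_P$, the box $\Lambda_{8m}$ is pivotal and the switch edge has four arms to distance $2m$. The first event depends on edges outside this box, and the second on edges inside it. Lemma \ref{moments} therefore gives $\E Z^2\le CV(m)^2b$, and also $\Pp(Z\ge1)\le b$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{second}
\E Z\le kb+CV(m)\sqrt{b\,\Pp(\mathcal G)} .
\end{equation}
Choose $C_\kappa\ge1/(\kappa c_\kappa)$, so that $k\le\kappa c_\kappa V(m)$. Then \eqref{first} and \eqref{second} imply
\[
b\le2\kappa b'+\frac{C}{c_\kappa}\sqrt{b\,\Pp(\mathcal G)}\le2\kappa b'+\frac b2+\frac{C^2}{2c_\kappa^2}\,\Pp(\mathcal G).
\]
After enlarging $C_\kappa$ if necessary, this is \eqref{eqglue}. \qed

\end{document}
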